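\documentclass[11pt]{amsproc}

\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Helson's problem for smooth numbers]{Asymptotics in Helson's problem\\ for smooth numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an asymptotic formula for the first absolute moment of a Steinhaus random multiplicative function summed over the $y$-smooth integers up to $x$. This moment is the Lebesgue constant of a simplex whose dimension grows with its size. The formula holds when $u=\log x/\log y$ exceeds $(3/2+\e)\log\log x$ and $y$ is not too small, and the constant $3/2$ is sharp. For $u$ of order $\log\log x$, we find the exact power of $\log x$ saved over square-root cancellation. Two-sided estimates valid for all $y$ show that the exponential saving of Hardy and Xu is best possible.
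\end{abstract}

\maketitle

\section{Introduction}

A Steinhaus random multiplicative function is a completely multiplicative function $f$ whose values at the primes are independent and uniformly distributed on the unit circle. Let $P(n)$ be the largest prime factor of $n$, with $P(1)=1$. For $2\le y\le x$, put
$$
S(x,y)=\sum_{n\le x,\ P(n)\le y}f(n),\qquad \LL(x,y)=\E|S(x,y)|,\qquad u=\frac{\log x}{\log y}.
$$
The number of terms is denoted by $\Psi(x,y)$. By orthogonality, $\LL(x,y)\le\Psi(x,y)^{1/2}$. Helson's problem for smooth numbers asks for the true size of $\LL(x,y)$.

This is a problem on multiple Fourier series. If $p_1,\dots,p_d$ are the primes up to $y$ and $f(p_j)=e^{i\phi_j}$, then
$$
S(x,y)=\sum_{\substack{k\in\Z_+^d\\ k_1\log p_1+\dots+k_d\log p_d\le\log x}}e^{i(k_1\phi_1+\dots+k_d\phi_d)}.
$$
Thus $S(x,y)$ is the Dirichlet kernel of a simplex of dimension $d=\pi(y)$, and $\LL(x,y)$ is its Lebesgue constant. It is also the projection constant of the space of Dirichlet polynomials supported on the same integers, see \cite{DG}.

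\subsection{Specifics and history}

The two ends of the range of $y$ have been studied by different methods. For fixed $y$, we are dilating a fixed polyhedron, and a theorem of Belinsky \cite{Be} gives the following.

\medskip
{\bf Theorem A.} {\it For fixed $y$ and large $x$, one has $\LL(x,y)\asymp_y(\log\log x)^{\pi(y)}$.}
\medskip

Asymptotic relations for simplices of fixed dimension and arbitrary shape are due to Kolomoitsev and Liflyand \cite{KL}. They split the kernel into terms which are large on almost disjoint sets, so that the $L_1$ norms of these terms add up \cite[Lemma~3.5]{KL}. A family of terms with harmonic weights then produces a logarithmic factor \cite[Lemma~3.6]{KL}. The present paper is built on this idea.

At the other end, $y=x$, Helson \cite{He} conjectured that $\LL(x,x)=o(\sqrt x)$. Harper \cite{Ha} proved this in a sharp form.

\medskip
{\bf Theorem B.} {\it For large $x$, one has $\LL(x,x)\asymp\sqrt x\,(\log\log x)^{-1/4}$.}
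\medskip

The range between the two ends was taken up by Hardy and Xu \cite{HX}; see \cite{HX2} for character sums and \cite{Ham} for a related problem with divisor weights. Among their results are the following.

\medskip
{\bf Theorem C.} {\it Uniformly for $2\le y\le x$, one has $\LL(x,y)=o(\Psi(x,y)^{1/2})$ as $x\to\infty$. Moreover:}

1) {\it if $y\ge(\log x)^{1+\e}$ and $u\ge(\log\log x)^{1+\e}$, then $\LL(x,y)\le\Psi(x,y)^{1/2}\,2^{-u/2+o(u)}$;}

2) {\it if $y\ge1000\log x$ and $u\ge\log\log x$, then}
$$
\LL(x,y)\lesssim\Psi(x^2,y)^{1/4}(\log x)^{9/8}(\log y)^{1/8}\exp\Big(O\Big(u\Big(\frac{\log x}y\Big)^{1/3}\Big)\Big);
$$

3) {\it if $u\le\log\log x$, then $\LL(x,y)\lesssim\Psi(x,y)^{1/2}(\log\log x)^{-1/4}$.}
\medskip

All of these are upper bounds. In \cite[Section~1.3]{HX}, Hardy and Xu argue heuristically that 1) should be efficient, because the Euler product should have only one large peak. They leave the lower bound open. They also suggest that for $0<r<2$, up to lower order factors,
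\begin{equation}\label{guess}
\E|S(x,y)|^r\lesssim\Psi(x^{2/r},y)^{r^2/4}.
\end{equation}
To our knowledge, no matching lower bound has been proved since.

\subsection{Goals and structure}

We prove the following.
\begin{enumerate}
\item For $u\ge(3/2+\e)\log\log x$ and $y$ not too small, $\LL(x,y)$ has an asymptotic formula with an explicit constant. There the bound 2) is too large by a factor of order $\log y$.
\item For $u\sim\lambda\log\log x$, the saving over $\Psi(x,y)^{1/2}$ is an explicit power of $\log x$, for every $\lambda>0$. Its form changes at $\lambda=3/2$.
\item The bound 1) is an equality throughout its range, whereas \eqref{guess} is false for every $r<1$.
\end{enumerate}
Here is a special case of the first result, with $C(1)$ given by \eqref{Cdef}. {\it If $y=\exp\sqrt{\log x}$, then}
$$
\LL(x,y)\sim\frac{(4\pi)^{1/8}C(1)}{2\sqrt2\,\pi}\,(\log x)^{11/16}\,\Psi(x^2,y)^{1/4}.
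$$

Perron's formula writes the kernel as a superposition of translates of one Euler product, with weights of size $1/|t|$. We show that, for $|t|$ up to about $\exp(\frac u2-\frac34\log\log x)$, distant translates are large on almost disjoint sets. Their norms therefore add up, as in \cite{KL}, apart from a loss of $1/\sqrt2$ inside each peak. For larger $|t|$, the translates overlap and cancel.

Several tools are borrowed. The choice of the line of integration and the single peak heuristic come from \cite{HX}. The change of measure which makes the disjointness precise is the size-biasing method, see \cite{LPP}. The passage to a square function in the proof of Theorem~\ref{T2} follows \cite{HNR,Ha}, and the transition found there is of the kind known from the random energy model \cite{De}. For the use of M.~Riesz's theorem on Dirichlet series, see \cite{AOS}.

Section~2 fixes the notation and states the results. Section~3 contains the lemmas and the proofs. The additivity of the norms is Lemma~\ref{add}.

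\section{Notations and main results}

\subsection{Basic notations and preliminary remarks}

We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also $B\lesssim A$. The letter $c$ denotes small positive constants. All constants may depend on the parameters declared to be fixed, and $\e>0$ is always fixed and small. Unless another range is shown, $p$ runs over the primes up to $y$. For a random variable $X$, we put $\|X\|_r=(\E|X|^r)^{1/r}$. For $\RE s>0$ and $z\le y$, let
$$
F_z(s)=\prod_{p\le z}\Big(1-\frac{f(p)}{p^s}\Big)^{-1},\qquad F=F_y,\qquad \zeta(s,y)=\prod_p\Big(1-\frac1{p^s}\Big)^{-1}.
$$
The saddle point $\alpha(x,y)$ is the positive solution of $\sum_p\frac{\log p}{p^\alpha-1}=\log x$.

We use three classical facts, see \cite[Theorems~1 and 2, Lemma~2]{HT} and \cite{CEP}. If $u\to\infty$ and $y\ge(\log x)^{1+\e}$, then, with $\alpha=\alpha(x,y)$,
\begin{equation}\label{HT}
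y^{1-\alpha}\sim u\log u,\qquad \Psi(x,y)\sim\frac{x^\alpha\zeta(\alpha,y)}{\alpha\sqrt{2\pi\log x\log y}},
\end{equation}
\begin{equation}\label{CEP}
\Psi(x,y)=x\exp\big(-u(\log u+\log\log u-1+o(1))\big).
\end{equation}
By \eqref{CEP}, for fixed $a>0$,
\begin{equation}\label{pow}
\Psi(x^a,y)^{1/a}=\Psi(x,y)\,a^{-u}e^{o(u)}.
\end{equation}

\subsection{More notations and main results}

Let $c_j=4^{-j}\binom{2j}j$ be the Taylor coefficients of $(1-z)^{-1/2}$, and let $\mm(a)=\sum_{j\ge0}c_j^2a^j$ for $0\le a<1$. Comparing coefficients, we see that
\begin{equation}\label{mb}
1+\frac a4\le\mm(a)\le(1-a)^{-1/4}.
\end{equation}
Also, $\mm(a)\to\infty$ as $a\to1$. By Parseval's identity,
$$
M(\sigma):=\E|F(\sigma)|=\prod_p\mm(p^{-2\sigma}).
$$
For $\alpha>1/2$, define the convergent product over all primes
\begin{equation}\label{Cdef}
C(\alpha)=\prod_{p\ge2}(1-p^{-\alpha})^{1/4}\,\mm(p^{-\alpha}).
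\end{equation}
We call $y$ {\it admissible} if one of the following holds:
\begin{enumerate}
\item[(a)] $y\ge\exp\big((\log x)^{2/5+\e}\big)$;
\item[(b)] $y\ge(\log x)^{\frac1{1-\theta}+\e}$, where $\theta\in[1/2,1)$ is fixed and the Riemann zeta function has no zeros with $\RE s>\theta$.
\end{enumerate}

\begin{theorem}\label{T1}
Let $x\to\infty$, let $y$ be admissible, and let $u\ge(3/2+\e)\log\log x$. Then, uniformly in $y$ and with $\alpha=\alpha(x^2,y)$,
\begin{equation}\label{main}
\begin{split}
\LL(x,y)&\sim\frac{u-\frac32\log\log x}{2\sqrt2\,\pi}\;x^{\alpha/2}M(\alpha/2)\\
&\sim\frac{C(\alpha)}{2\sqrt2\,\pi}\Big(u-\frac32\log\log x\Big)\big(4\pi\alpha^2\log x\log y\big)^{1/8}\,\Psi(x^2,y)^{1/4}.
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
In case {\rm(a)} the theorem is unconditional. The zero-free half-plane with $\theta=7/8$ is the main result of the recent preprint \cite{O}; granting it, \eqref{main} holds down to $y=(\log x)^{8+\e}$. The Riemann hypothesis gives the range $y\ge(\log x)^{2+\e}$.
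\end{remark}

The next theorem describes the transition.

\begin{theorem}\label{T2}
Fix $\lambda>0$ and let $u\sim\lambda\log\log x$ as $x\to\infty$. Then
$$
\LL(x,y)=\Psi(x,y)^{1/2}(\log x)^{-\gamma(\lambda)+o(1)},
$$
where
$$
\gamma(\lambda)=\max_{1\le q\le2}\Big(\frac\lambda2\log\frac2q-\frac{(2-q)^2}{4q}\Big)>0.
$$
The maximum is attained only at $q_\lambda=\max\big(1,\sqrt{\lambda^2+4}-\lambda\big)$.
\end{theorem}

For $\lambda<3/2$ we have $q_\lambda>1$. Then $\LL(x,y)$ is smaller than $x^{\alpha/2}M(\alpha/2)$ by a power of $\log x$, so the constant $3/2$ in Theorem~\ref{T1} cannot be lowered.

A less precise result holds for all $y$. Put
$$
\MM(x,y)=\min_{\sigma>0}x^\sigma M(\sigma),\qquad K=\min(\pi(y),\log x).
$$

\begin{theorem}\label{T3}
For $x\ge16$ and $2\le y\le x$, with absolute constants,
$$
\frac{\MM(x,y)}{K^2\log y}\lesssim\LL(x,y)\lesssim K\log\log x\cdot\MM(x,y).
$$
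\end{theorem}

\begin{corollary}\label{C1}
If $x\to\infty$, $y\ge(\log x)^{1+\e}$ and $u/\log\log x\to\infty$, then
$$
\LL(x,y)=\Psi(x,y)^{1/2}\,2^{-u/2+o(u)}.
$$
\end{corollary}

\begin{corollary}\label{C2}
Under the assumptions of Theorem~\ref{T1}, for fixed $0<r<1$,
$$
\|S(x,y)\|_r=\LL(x,y)\,e^{o(u)}.
$$
If also $u/\log\log x\to\infty$, the left-hand side of \eqref{guess} exceeds the right-hand side by the factor $(1/r)^{ru/2+o(u)}$.
\end{corollary}

\begin{remark}
Some questions remain. For $u\sim\lambda\log\log x$ with $\lambda\le3/2$, we find the exponent but not the exact order. For $u=o(\log\log x)$, we do not improve Theorem~C. For $y$ which is not admissible, we have only Theorem~\ref{T3} and Corollary~\ref{C1}.
\end{remark}

\section{Auxiliary results and proofs}

All the lemmas are stated in the following setting. The number $q\in[1,2)$ is fixed, $x\to\infty$, $y$ is admissible, and $u\ge\e\log\log x$. We put
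$$
L=\log y,\quad \alpha=\alpha(x^{2/q},y),\quad \sigma=\frac\alpha2,\quad \beta=1-\alpha,\quad \xi=\beta L,\quad \tau_0=\frac{u^{1/10}}L .
$$
By \eqref{HT}, $e^\xi\sim(2u/q)\log u$. Since $u\log u\le\log x$, it follows that $1/2+c\le\alpha<1$. In particular, $\sum_pp^{-2\alpha}\log p\lesssim1$. By \eqref{CEP},
\begin{equation}\label{xs}
x^\sigma=x^{1/2}e^{-u\xi/2}=\Psi(x,y)^{1/2}\exp\Big(-\frac u2\Big(1+\log\frac2q\Big)+o(u)\Big).
\end{equation}
We also write
$$
V(\tau)=\sum_p\frac{\cos(\tau\log p)}{p^\alpha},\qquad V=V(0),\qquad D(\tau)=V-V(\tau),
$$
$$
G(t)=F(\sigma+it)\,x^{it},\qquad w(t)=\frac1{\sigma+it},\qquad M_r=\E|F(\sigma)|^r .
$$
For each $t$, the families $(f(p)p^{-it})_p$ and $(f(p))_p$ have the same law. We use this without comment.

\begin{lemma}\label{primes}
The following estimates hold.

{\rm(i)} $V=2u/q+\log L+o(u)$. In particular, $V\asymp u$.

{\rm(ii)} $D(\tau)\gtrsim u/\log^2u$ for $1/L\le|\tau|\le\tau_0$.

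{\rm(iii)} For $\tau_0\le|\tau|\le e^{3V}$ and $z=e^{1/|\tau|}$,
$$
\sum_{p\le z}p^{-\alpha}=\log^+\frac1{|\tau|}+O(1),\qquad\sum_{z<p\le y}p^{-\alpha-i\tau}=o(u).
$$
Consequently, $V(\tau)\le\log^+(1/|\tau|)+o(u)$ in this range.
\end{lemma}

\begin{proof}
Let
$$
\Theta(z,\tau)=\sum_{p\le z}p^{-i\tau}\log p-\frac{z^{1-i\tau}}{1-i\tau}.
$$
We use two standard forms of the prime number theorem, for $z\ge2$ and fixed $\eta>0$. The Vinogradov--Korobov zero-free region gives $\Theta\lesssim z(\log z)^{-10}$ for $|\tau|\le\exp((\log z)^{3/2-\eta})$, cf.\ \cite[Lemma~6]{HT}. In case (b), we have $\frac{\zeta'}{\zeta}(s)+\frac1{s-1}\lesssim\log(2+|s|)$ for $\RE s\ge\theta+\eta$, and Perron's formula gives $\Theta\lesssim z^{\theta+\eta}\log z\,\log(z+|\tau|)$.

Put $z_0=\exp(u^{2/3+\e})$ in case (a) and $z_0=u^{1/(1-\theta)+\e/2}$ in case (b). In both cases $z_0\le y^{1-c}$ and $\log\log z_0\lesssim\log u$. Moreover, for each fixed $A$, we have $\Theta\lesssim z(\log z)^{-10}$ whenever $z\ge z_0$ and $|\tau|\le e^{Au}$. The primes up to $z_0$ are negligible:
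$$
\sum_{p\le z_0}p^{-\alpha}\le z_0^\beta\sum_{p\le z_0}\frac1p\lesssim e^{(1-c)\xi}\log u=o(u).
$$
For $\log z_0\le v_0\le L$ and $|\tau|\le e^{Au}$, partial summation gives
\begin{equation}\label{pnt}
\sum_{e^{v_0}<p\le y}p^{-\alpha-i\tau}=\int_{v_0}^Le^{(\beta-i\tau)v}\frac{{\rm d}v}v+O\big(e^{\xi/2}+e^\xi L^{-10}\big).
\end{equation}
Since $L\ge\xi\sim\log u$, the error is $O(u/\log^5u)$.

For $\tau=0$ and $v_0=\log z_0$, the integral equals $\log L+O(\log u)+(1+o(1))e^\xi/\xi$. This proves (i), and we may now fix $A$ with $3V\le Au$.

For (ii), we keep only the primes with $\log p$ in $J=[L-L/\xi,L]$. By \eqref{pnt},
$$
D(\tau)+O\Big(\frac u{\log^5u}\Big)\ge\frac{e^{\xi-1}}L\int_J(1-\cos\tau v)\dd v\gtrsim\frac{e^\xi}L\,|J|\min(1,\tau^2|J|^2)\ge\frac{e^\xi}{\xi^3}.
$$

The first relation in (iii) follows from Mertens' estimates, since $\beta\log z\le\xi u^{-1/10}=o(1)$. For the second, take $v_0=\max(1/|\tau|,\log z_0)$ in \eqref{pnt}. The function $e^{\beta v}/v$ is positive and convex, so integration by parts bounds the integral by
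$$
O\Big(\frac{e^{\beta v_0}}{|\tau|v_0}+\frac{e^\xi}{|\tau|L}\Big)=O\big(e^{(1-c)\xi}+e^\xi u^{-1/10}\big)=o(u).\qedhere
$$
\end{proof}

For complex $\nu$, put $g_\nu(t)=|F(\sigma+it)|^{\nu-1}F(\sigma+it)$.

\begin{lemma}\label{euler}
For fixed real $a,b,b'$, uniformly in $\tau\in\R$ and $z\le y$,
\begin{equation}\label{gauss}
\E\,|F(\sigma+i\tau)|^a|F(\sigma)|^b|F_z(\sigma)|^{b'}\asymp\exp\Big(\frac14\sum_p\frac{|ap^{-i\tau}+b+b'{\bf 1}_{p\le z}|^2}{p^\alpha}\Big).
\end{equation}
In particular, $M_r\asymp e^{r^2V/4}$. Further, for $0\le\RE\nu\le1$,
\begin{equation}\label{corr}
\big|\E\,g_\nu(t+\tau)\overline{g_\nu(t)}\big|\le M_{2\RE\nu}\exp\Big(-\frac{1+|\nu|^2}2D(\tau)+O\big((1+|\nu|)^4\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Both expectations are products over $p$. Write $\rho=p^{-\sigma}$ and recall that $\sum_p\rho^4\lesssim1$. In \eqref{gauss}, each factor is $\asymp1$. Expanding in $\rho$, we see that it equals
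$$
1+\tfrac14\rho^2|ap^{-i\tau}+b+b'{\bf 1}_{p\le z}|^2+O(\rho^4),
$$
because the terms of odd order have mean zero. This proves \eqref{gauss}.

Let $a_k$ be the Fourier coefficients of $(1-\rho e^{i\phi})^{-(\nu+1)/2}(1-\rho e^{-i\phi})^{-(\nu-1)/2}$. The factor at $p$ in $\E\,g_\nu(t+\tau)\overline{g_\nu(t)}/M_{2\RE\nu}$ is
$$
\chi_p=\sum_k|a_k|^2p^{-ik\tau}\Big/\sum_k|a_k|^2.
$$
Put $\eta=(1+|\nu|)\rho$. If $\eta\le c$, then $a_0=1+O(\eta^2)$, $a_{\pm1}=\frac{\nu\pm1}2\rho+O(\eta^3)$ and $\sum_{|k|\ge2}|a_k|^2\lesssim\eta^4$. Hence
$$
|\chi_p|\le\exp\Big(-\frac{1+|\nu|^2}2\rho^2\big(1-\cos(\tau\log p)\big)+O(\eta^4)\Big).
$$
If $\eta>c$, the same bound follows from $|\chi_p|\le1$. Multiplying over $p$, we get \eqref{corr}.
\end{proof}

The next two lemmas control the large values of $|t|$ in Perron's formula. For $X>0$, put
$$
S_T(X)=\frac1{2\pi}\int_{-T}^TF(\sigma+it)X^{\sigma+it}w(t)\dd t.
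$$

\begin{lemma}\label{trunc}
Uniformly for $X\ge1$ and $1\le T\le e^V$,
$$
\|S(X,y)-S_T(X)\|_2\le X^\sigma e^{o(u)}\Big(1+\frac{e^{V/2}}{\sqrt{TL}}\Big).
$$
\end{lemma}

\begin{proof}
By the truncated Perron formula, the coefficient of $f(n)$ in the difference is $O\big((X/n)^\sigma(1+T|\log(X/n)|)^{-1}\big)$. By orthogonality, the square of the norm is at most a constant times
$$
X^\alpha\sum_{P(n)\le y}\frac{n^{-\alpha}}{1+T^2\log^2(X/n)}=\frac{X^\alpha}{2T}\int_\R\zeta(\alpha+it,y)X^{it}e^{-|t|/T}\dd t.
$$
We have $|\zeta(\alpha+it,y)|\lesssim e^{V(t)}\le e^V$. So the range $|t|\le\tau_0$ contributes at most $X^\alpha e^{V+o(u)}/(TL)$, and the range $|t|>e^{3V}$ contributes $O(X^\alpha)$. In between, $e^{V(t)}\le e^{o(u)}\max(1,1/|t|)$ by Lemma~\ref{primes}, and the contribution is at most $X^\alpha e^{o(u)}$.
\end{proof}

\begin{lemma}\label{interp}
Fix $1\le r<2$ and put $b=(4+r^2)/8$. Let $1\le T\le e^{bV}/L$, and let $\psi$ be a bounded measurable function supported in $[-T,T]$. Then
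$$
\Big\|\int_\R G(t)\psi(t)\dd t\Big\|_r\le e^{rV/4+o(u)}\,L^{1/r-1}\,\|\psi\|_{L_r(\R)}.
$$
\end{lemma}

\begin{proof}
In the strip $r/2\le\RE\nu\le r$, consider
$$
J(\nu)=e^{A(1-\nu^4)}\int_{\psi\ne0}g_\nu(t)\,x^{it}\,|\psi(t)|^{\nu-1}\psi(t)\dd t,
$$
where $A$ is a large constant. This is a bounded analytic function whose values are bounded random variables, and $J(1)=\int G\psi$. Put $B=M_r\|\psi\|^r_{L_r(\R)}$.

On the line $\RE\nu=r$, the triangle inequality gives $\|J(\nu)\|_1\lesssim B$. On the line $\RE\nu=r/2$, we expand the square and apply \eqref{corr} and Young's inequality. The factor $e^{-A\nu^4}$ absorbs the error term in \eqref{corr}, and we obtain
$$
\|J(\nu)\|_2^2\lesssim\kappa B,\qquad\kappa=\int_{-2T}^{2T}e^{-bD(\tau)}\dd\tau .
$$
By Lemma~\ref{primes}(iii) and $b<1$,
$$
\kappa\le2\tau_0+e^{-bV+o(u)}\int_{-2T}^{2T}\max(1,|\tau|^{-b})\dd\tau\le\frac{e^{o(u)}}L.
$$
Complex interpolation between $L_1$ and $L_2$ \cite{St} now yields
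$$
\|J(1)\|_r\lesssim B^{2/r-1}(\kappa B)^{1-1/r}=B^{1/r}\kappa^{1-1/r}.
$$
Since $M_r^{1/r}\asymp e^{rV/4}$, the lemma follows.
\end{proof}

We now describe $G$ near a point where it is large. Let $\PP_t$ be the probability measure with density $|G(t)|^q/M_q$, and let $\E_t$ be the corresponding expectation. The words {\it with high probability} will mean with $\PP_t$-probability $1-o(1)$, uniformly in the values of $t$ under consideration. Put
$$
R(\tau)=\frac{G(t+\tau)}{G(t)},\qquad h=\Big(\frac q2\sum_p\frac{\log^2p}{p^\alpha}\Big)^{-1/2}.
$$
The law of $R$ under $\PP_t$ does not depend on $t$. The definition of $\alpha$ gives
\begin{equation}\label{saddle}
\frac q2\sum_p\frac{\log p}{p^\alpha}=\log x+O(1).
\end{equation}
From \eqref{saddle}, $V\asymp u$ and the Cauchy--Schwarz inequality, we get $h\asymp1/(\sqrt u\,L)$.

\begin{lemma}\label{peak}
{\rm(i)} With high probability, for all $z\le y$,
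$$
\Big|\log|F_z(\sigma+it)|-\frac q2\sum_{p\le z}p^{-\alpha}\Big|\le u^{2/3}.
$$
In particular, $|G(t)|=e^{qV/2+o(u)}$ with high probability.

{\rm(ii)} Let $\Xi=\Xi_1+i\Xi_2$, where $\Xi_1,\Xi_2$ are independent centered normal variables of variance $1/q$. Under $\PP_t$, we have the convergence in law
$$
\frac1h\Big(\int_{-\tau_0}^{\tau_0}R(\tau)\dd\tau,\ \int_{-\tau_0}^{\tau_0}|R(\tau)|\dd\tau\Big)\longrightarrow\sqrt{2\pi}\,\big(e^{\Xi^2/2},\,e^{\Xi_1^2/2}\big).
$$
\end{lemma}

\begin{proof}
We may take $t=0$. Under $\PP_0$, the $f(p)$ are independent, with densities proportional to $|1-\rho f(p)|^{-q}$, where $\rho=p^{-\sigma}$. Thus $\E_0f(p)=\frac q2\rho+O(\rho^3)$, and $\E_0f(p)^k=O(\rho^2)$ uniformly for $k\ge2$. Let
$$
X_p(\tau)=\sum_{k\ge1}\frac{f(p)^k\rho^kp^{-ik\tau}}k,
$$
so that $F(\sigma+i\tau)=\exp\sum_pX_p(\tau)$. The variable $\RE X_p(0)$ has mean $\frac q2\rho^2+O(\rho^4)$ and variance $O(\rho^2)$. Hence (i) follows from Kolmogorov's maximal inequality.

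For (ii), write $R=e^{\mu+N}$, where
$$
\mu(\tau)+N(\tau)=i\tau\log x+\sum_p\big(X_p(\tau)-X_p(0)\big),
$$
$\mu$ is deterministic, and $N$ has mean zero. Then
$$
\mu(\tau)=i\tau\log x+\frac q2\sum_p\frac{p^{-i\tau}-1}{p^\alpha}+O(\min(1,|\tau|)).
$$
By \eqref{saddle} and Taylor's formula,
\begin{equation}\label{mu}
\mu(hv)=-\frac{v^2}2+O\Big(h|v|+\frac{|v|^3}{\sqrt u}\Big),\qquad\RE\mu(\tau)=-\frac q2D(\tau)+O(1).
\end{equation}
Further, $N(0)=0$, and independence gives, for all $\tau$,
\begin{equation}\label{N}
\E_0|N^{(j)}(\tau)|^2\lesssim\sum_p\frac{\log^{2j}p}{p^\alpha}\lesssim uL^{2j},\qquad j=1,2.
\end{equation}

The variable $N'(0)$ is a sum of independent, uniformly bounded, centered variables $Y_p$. They satisfy $\E_0|Y_p|^2=(\rho^2+O(\rho^3))\log^2p$ and $\E_0Y_p^2=O(\rho^3\log^2p)$. Since $h\to0$, we have $\sum_p\rho^3\log^2p=o(h^{-2})$. By Lindeberg's theorem, $hN'(0)\to\Xi$ in law. By \eqref{mu} and \eqref{N} with $j=2$, for each fixed $A$,
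\begin{equation}\label{loc}
\sup_{|v|\le A}\Big|\mu(hv)+N(hv)+\frac{v^2}2-hN'(0)v\Big|\to0\quad\text{in probability}.
\end{equation}

It remains to bound the tails. For $|\tau|\le1/L$, we have $D(\tau)\gtrsim\tau^2/h^2$. Hence
$$
|R(hv)|\lesssim e^{-cv^2+B|v|}\quad\text{for }|hv|\le\frac1L,\qquad B=h|N'(0)|+h\int_{-1/L}^{1/L}|N''(\tau)|\dd\tau,
$$
and $\E_0B\lesssim1$ by \eqref{N}. Also, $\E_0\int_{-\tau_0}^{\tau_0}|N'|\lesssim u^{3/5}$. So, with high probability, $|N(\tau)|\le u^{2/3}$ for all $|\tau|\le\tau_0$. By Lemma~\ref{primes}(ii), the integral of $|R|$ over $1/L\le|\tau|\le\tau_0$ is then at most $2\tau_0e^{-\sqrt u}=o(h)$.

These bounds and \eqref{loc} show that the pair in (ii) converges in law to the pair of integrals of $e^{-v^2/2+\Xi v}$ and of its modulus over $\R$.
\end{proof}

The following lemma is the form taken here by the additivity of norms in \cite{KL}. It says that the triangle inequality in Perron's integral loses exactly a factor $\sqrt2$.

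\begin{lemma}\label{add}
Let $q=1$ and $u\ge(3/2+\e)\log\log x$. Fix a sufficiently small $\delta>0$, and put
$$
T=\frac{e^{V/4-\delta V}}L,\qquad I=\int_{-T}^TG(t)w(t)\dd t,\qquad Z=\int_{-T}^T|G(t)w(t)|\dd t.
$$
Uniformly for $u\le|t|\le T/2$, we have $\E_t(|I|/Z)\to1/\sqrt2$, and with high probability $Z\le e^{V/2+o(u)}/(|t|L)$. Consequently,
$$
\E|I|\sim\sqrt2\,M_1\log T.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{primes}(i), $\log T\asymp u$. Let $u\le|t|\le T/2$, and let $Z'$ be the part of the integral $Z$ taken over the points $t+\tau$ with $|\tau|>\tau_0$. For such $\tau$, Lemmas~\ref{euler} and \ref{primes}(iii) give
$$
\E_t|G(t+\tau)|\asymp e^{V/4+V(\tau)/2}\le e^{V/4+o(u)}\max(1,|\tau|^{-1/2}).
$$
Since $|w|\lesssim1$ and $\int_{-T}^T|w|\lesssim u$, we get $\E_tZ'\le e^{V/4+o(u)}$. By Markov's inequality and Lemma~\ref{peak}(i), with high probability,
$$
\frac{Z'}{|G(t)w(t)|}\le Te^{-V/4+o(u)}=\frac{e^{-\delta V+o(u)}}L=o(h).
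$$
For $|\tau|\le\tau_0$, we have $|t+\tau|\le T$ and $w(t+\tau)=(1+o(1))w(t)$. Therefore Lemma~\ref{peak}(ii) shows that, under $\PP_t$,
$$
\frac{(|I|,\,Z)}{h\,|G(t)w(t)|}\longrightarrow\sqrt{2\pi}\,\big(e^{(\Xi_1^2-\Xi_2^2)/2},\,e^{\Xi_1^2/2}\big)
$$
in law, uniformly in $t$. This gives the bound for $Z$. Since $|I|/Z\le1$, it also gives
$$
\E_t\frac{|I|}Z\to\E\,e^{-\Xi_2^2/2}=\frac1{\sqrt2}.
$$
Finally, for every random variable $\Phi\ge0$, Fubini's theorem gives
\begin{equation}\label{bias}
\E\,\Phi=\E\int_{-T}^T|G(t)w(t)|\frac\Phi Z\dd t=M_1\int_{-T}^T|w(t)|\,\E_t\frac\Phi Z\dd t.
\end{equation}
Take $\Phi=|I|$. The ranges $|t|<u$ and $|t|>T/2$ contribute $O(M_1\log u)$. The rest contributes $(1/\sqrt2+o(1))M_1\cdot2\log T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $q=1$, and let $\delta$, $T$ and $I$ be as in Lemma~\ref{add}. Put
$$
T_1=\frac{e^{V/4+\delta V}}L,\qquad T_2=\frac{e^{5V/8}}L .
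$$
We write
$$
2\pi x^{-\sigma}S(x,y)=I+I_1+I_2+I_3.
$$
Here $I_1$ and $I_2$ are the integrals of $Gw$ over $T<|t|\le T_1$ and $T_1<|t|\le T_2$, and $I_3=2\pi x^{-\sigma}(S(x,y)-S_{T_2}(x))$. Recall that $M_1\asymp e^{V/4}$.

The triangle inequality gives $\E|I_1|\le4\delta VM_1$. Lemma~\ref{interp} with $r=1+\delta$ gives
$$
\E|I_2|\le e^{rV/4+o(u)}(LT_1)^{1/r-1}=M_1\exp\Big(-\frac{3\delta^2V}{4(1+\delta)}+o(u)\Big)=o(M_1).
$$
Lemma~\ref{trunc} gives $\E|I_3|\le e^{3V/16+o(u)}=o(M_1)$. Thus
\begin{equation}\label{rest}
\E\big|2\pi x^{-\sigma}S(x,y)-I\big|\le(4\delta V+o(1))M_1 .
\end{equation}
By Lemma~\ref{primes}(i) and $\log L=\log\log x-\log u$,
$$
\log T=\frac12\Big(u-\frac32\log\log x\Big)-\delta V+o(u).
$$
The first term on the right is $\asymp u\asymp V$. We combine \eqref{rest} with Lemma~\ref{add}, let $x\to\infty$, and then let $\delta\to0$. This proves the first relation in \eqref{main}.

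For the second, note that $M(\alpha/2)\sim C(\alpha)\zeta(\alpha,y)^{1/4}$, since $\alpha\ge1/2+c$. It remains to apply \eqref{HT} to the pair $(x^2,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The derivative of the function to be maximized is $(4-2\lambda q-q^2)/(4q^2)$, and the function vanishes at $q=2$. This proves the claims about $q_\lambda$ and the positivity of $\gamma(\lambda)$. The number $y$ is admissible by (a), and $\log L\sim\log\log x$. By Lemma~\ref{primes}(i),
\begin{equation}\label{VL}
V=\Big(1+\frac{2\lambda}q+o(1)\Big)\log L.
\end{equation}
For $\lambda>3/2$, Theorem~\ref{T1}, \eqref{xs} and \eqref{VL} with $q=1$ give the exponent $\frac\lambda2\log2-\frac14$, as required.

Now let $\lambda\le3/2$. For $q=q_\lambda$, we have $q^2+2\lambda q=4$, and so
$$
V\sim\frac4{q^2}\log L,\qquad\gamma(\lambda)=\frac\lambda2\Big(1+\log\frac2q\Big)-\Big(\frac2q-1\Big).
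$$
By \eqref{xs}, our task is to prove that $\LL(x,y)=x^\sigma L^{2/q-1+o(1)}$ for this $q$.

1) {\it The upper bound.} Take $r=q=q_\lambda$, $b=(4+q^2)/8$ and $T=e^{bV}/L$. Then $1\le T\le e^V$. Lemmas~\ref{interp} and \ref{trunc} give
$$
x^{-\sigma}\LL(x,y)\le e^{qV/4+o(u)}L^{1/q-1}+e^{(1-b)V/2+o(u)}=L^{2/q-1+o(1)}+L^{1/q^2-1/4+o(1)}.
$$
The second exponent is smaller than the first, since $1\le q<2$.

2) {\it Reduction of the lower bound to a maximum.} Rename the given pair $(X,Y)$, put $U=\log X/\log Y$, and set
$$
y=Y^{1-1/U},\qquad x=X/y,\qquad \ell=\log(Y/y).
$$
We apply the lemmas to this new pair $(x,y)$, with any fixed $q\in(1,2)$. We have $u=U+o(1)$ and $\ell\sim L/u$. By \eqref{CEP},
\begin{equation}\label{XY}
\Psi(X,Y)=y\,\Psi(x,y)\,e^{o(u)}.
\end{equation}
In this step, $p$ runs over the primes in $(y,Y]$, and $v_p=\log(p/y)$. Multiply all these $f(p)$ by $e^{i\phi}$ and take the first Fourier coefficient of $S(X,Y)$ in $\phi$. Together with Khintchine's inequality, this gives
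\begin{equation}\label{khin}
\LL(X,Y)\ge\E\Big|\sum_pf(p)S(xe^{-v_p},y)\Big|\gtrsim\E\Big(\sum_p|S(xe^{-v_p},y)|^2\Big)^{1/2}.
\end{equation}
Fix a smooth $\varphi\ge0$ supported in $(0,1)$ with $\int\varphi=1$, and let $\widehat\varphi(\tau)=\int\varphi(v)e^{-i\tau v}\dd v$. For $0\le t\le1$, put
$$
a_p(t)=\frac{\log p}{p\,\ell}\,\varphi\Big(\frac{v_p}\ell\Big)e^{(\sigma+it)v_p}.
$$
Since $2\sigma<1$, we have $\sum_p|a_p(t)|^2\lesssim u/y$. Also, $\sum_p|a_p(t)|e^{-\sigma v_p}\lesssim1$.

Take $T=e^V=L^{O(1)}$. For $|\tau|\le2T$ and any fixed $A$, the prime number theorem gives
$$
\sum_p\frac{\log p}{p\,\ell}\,\varphi\Big(\frac{v_p}\ell\Big)e^{-i\tau v_p}=\widehat\varphi(\ell\tau)+O(L^{-A}).
$$
We replace each $S(xe^{-v_p},y)$ by $S_T(xe^{-v_p})$, using Lemma~\ref{trunc}, and obtain
$$
\E\sup_{0\le t\le1}\Big|2\pi x^{-\sigma}\sum_pa_p(t)S(xe^{-v_p},y)-Q(t)\Big|\le e^{o(u)},
$$
where
$$
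Q(t)=\int_{|t+\tau|\le T}G(t+\tau)\,w(t+\tau)\,\widehat\varphi(\ell\tau)\dd\tau.
$$
By \eqref{khin} and the Cauchy--Schwarz inequality,
\begin{equation}\label{red}
\LL(X,Y)\gtrsim\sqrt{y/u}\;x^\sigma\Big(\E\sup_{0\le t\le1}|Q(t)|-e^{o(u)}\Big).
\end{equation}

3) {\it The size of the maximum.} Let $W=\int_0^1|G(t)|^q\dd t$. Bounding the supremum below by an average with weight $|G(t)|^q/W$, we get
\begin{equation}\label{spine}
\E\sup_{0\le t\le1}|Q(t)|\ge M_q\int_0^1\E_t\frac{|Q(t)|}W\dd t.
\end{equation}

We first estimate $Q(t)/G(t)$ under $\PP_t$. For $|\tau|\le\tau_0$, we have $w(t+\tau)\widehat\varphi(\ell\tau)=w(t)+o(1)$. By Lemma~\ref{peak}(ii), with high probability this range contributes at least $1/(uL)$ in modulus. For $\tau_0<|\tau|\le2T$, Lemma~\ref{primes} gives $D(\tau)\ge V-\log L-o(u)\ge u$, and \eqref{gauss} gives
$$
\E_t|R(\tau)|\asymp e^{-(q-1)D(\tau)/2}\le e^{-cu}.
$$
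Since $\int|\widehat\varphi(\ell\tau)|\dd\tau\lesssim u/L$, the contribution of this range is $o(1/(uL))$ with high probability. By Lemma~\ref{peak}(i),
\begin{equation}\label{Q}
|Q(t)|\ge e^{qV/2-o(u)}/L\quad\text{with high probability}.
\end{equation}

Next, $W\le\int_{-1}^1|G(t+\tau)|^q\dd\tau$. Since $\E_t|R(\tau)|^q=1$, with high probability the range $|\tau|\le\tau_0$ contributes at most $e^{q^2V/2+o(u)}/L$. Let $\tau_0<|\tau|\le1$ and $z=e^{1/|\tau|}$. By \eqref{gauss} and Lemma~\ref{primes}(iii),
$$
\E_t\frac{|G(t+\tau)|^q}{|F_z(\sigma+it)|^q}\asymp\exp\Big(\frac{q^2}4\sum_{z<p\le y}\frac{1+2\cos(\tau\log p)}{p^\alpha}\Big)=M_q|\tau|^{q^2/4}e^{o(u)}.
$$
On the event $E$ of Lemma~\ref{peak}(i), we have $|F_z(\sigma+it)|^q\le|\tau|^{-q^2/2}e^{o(u)}$. Hence
$$
\E_t\big({\bf 1}_E|G(t+\tau)|^q\big)\le M_q|\tau|^{-q^2/4}e^{o(u)}.
$$
This is integrable over $[-1,1]$ because $q<2$. Thus, with high probability,
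\begin{equation}\label{W}
W\le M_q\,e^{o(u)}\big(1+e^{q^2V/4}/L\big).
\end{equation}
Inserting \eqref{Q} and \eqref{W} in \eqref{spine} and using \eqref{VL}, we obtain
$$
\E\sup_{0\le t\le1}|Q(t)|\ge L^{k(q)-o(1)},\qquad k(q)=\lambda+\frac q2-1+\min\Big(0,\,1-\frac{q^2+2\lambda q}4\Big).
$$
The function $k$ is continuous, and $k(q_\lambda)=2/q_\lambda-1>0$. If $\lambda<3/2$, we take $q=q_\lambda$. If $\lambda=3/2$, we let $q$ decrease to $1$ after $X\to\infty$. In both cases, \eqref{red}, \eqref{xs} and \eqref{XY} give $\LL(X,Y)\ge\Psi(X,Y)^{1/2}(\log X)^{-\gamma(\lambda)-o(1)}$.
\end{proof}

The next proof does not use the lemmas or their setting. In it, $\sigma>0$ is a free parameter and $V=\sum_pp^{-2\sigma}$.

\begin{proof}[Proof of Theorem~\ref{T3}]
1) {\it The upper bound.} Let $\sigma$ exceed the minimum point of $x^\sigma M(\sigma)$ by $1/\log x$. Since $M$ is decreasing,
$$
x^\sigma M(\sigma)\le e\,\MM(x,y)\le e\,xM(1)\lesssim x.
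$$
By \eqref{mb}, $V\lesssim\log M(\sigma)\lesssim\log x$. Also $V\le\pi(y)$, so $V\lesssim K$. Since $\sigma\ge1/\log x$,
$$
\log\zeta(2\sigma,y)\lesssim V\log\log x\lesssim K\log\log x.
$$
Put $r=1+1/(2+\log\zeta(2\sigma,y))$. H\"older's inequality and $\|F(\sigma)\|_2^2=\zeta(2\sigma,y)$ give $\|F(\sigma)\|_r\lesssim M(\sigma)$.

For each $z\ge1$, there are positive integers $m_p$ and $m$ such that, for $k\in\Z_+^d$, the conditions $\prod_pp^{k_p}\le z$ and $\sum_pk_pm_p\le m$ are equivalent. To see this, take $z$ non-integral and approximate the numbers $\log p$ and $\log z$ by rationals. Replace $f(p)$ by $f(p)e^{im_p\phi}$ and apply M.~Riesz's theorem in the variable $\phi$. This gives
$$
\Big\|\sum_{n\le z,\ P(n)\le y}f(n)n^{-\sigma}\Big\|_r\lesssim\frac{\|F(\sigma)\|_r}{r-1}.
$$
By partial summation, $\LL(x,y)\lesssim x^\sigma M(\sigma)/(r-1)$, which is the upper bound.

2) {\it A test function.} For $P(n)\le y$, let
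$$
b(n)=\E\big(f(n)\overline{F(\sigma)}/|F(\sigma)|\big),
$$
and let $b(n)=0$ for other $n$. Then
\begin{equation}\label{dual}
\LL(x,y)\ge\Big|\sum_{n\le x}b(n)\Big|,\qquad\sum_nb(n)n^{-\sigma}=M(\sigma).
\end{equation}
For $n=\prod_pp^{k_p}$, we have $b(n)=\prod_pb_p(k_p)$. Here, with $\rho=p^{-\sigma}$,
$$
b_p(k)=\frac1{2\pi}\int_{-\pi}^\pi e^{ik\phi}\frac{(1-\rho e^{i\phi})^{1/2}}{(1-\rho e^{-i\phi})^{1/2}}\dd\phi=\frac{\rho^k}\pi\int_0^1v^{k-1/2}\Big(\frac{1-\rho^2v}{1-v}\Big)^{1/2}\dd v.
$$
The last equality follows by expanding both square roots and using $c_j=\frac1\pi\int_0^1v^{j-1/2}(1-v)^{-1/2}\dd v$. It shows that $b_p(k)$ is positive and log-convex in $k$, that $b_p(0)\le1$, and that $b_p(1)\ge2\rho/(3\pi)$. It also shows that $b_p(k+1)\le\rho\,b_p(k)$. Therefore
\begin{equation}\label{ratio}
\tfrac15p^{-\sigma}\,b_p(k)\le b_p(k+1)\le p^{-\sigma}\,b_p(k),\qquad k\ge0.
\end{equation}

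Let $\mathbf n=\prod_pp^{\mathbf k_p}$ be a random integer with $\PP(\mathbf n=n)=b(n)n^{-\sigma}/M(\sigma)$. Its exponents are independent, and \eqref{ratio} gives
$$
\PP(\mathbf k_p\ge k)\le p^{-2k\sigma},\qquad\PP(\mathbf k_p\ge1)\ge\tfrac15p^{-2\sigma}.
$$
The probability $\PP(\mathbf n\le x)$ is continuous in $\sigma$. It tends to $0$ as $\sigma\to0$ and to $1$ as $\sigma\to\infty$. We choose $\sigma$ so that it equals $1/2$.

This choice has two consequences. First, if $2\sigma>1$, then
$$
\tfrac12\log x\le\E\log\mathbf n\le-\frac{\zeta'}{\zeta}(2\sigma)\lesssim\frac1{2\sigma-1}.
$$
So in every case $z^{2\sigma-1}\lesssim1$ for $1\le z\le x$. Second, the number $\omega(\mathbf n)$ of distinct prime factors has mean at least $V/5$ and variance at most its mean. It is at most $2\log x$ with probability at least $1/2$. By Chebyshev's inequality, $V\lesssim\log x$, and hence $V\lesssim K$.

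3) {\it The mass just below $x$.} Let $\mathbf n'$ be an independent copy of $\mathbf n$. Replace the exponents of $\mathbf n$ by those of $\mathbf n'$, one prime at a time. Each intermediate integer has the law of $\mathbf n$ and is independent of the next exponent to be inserted. If $\mathbf n\le x<\mathbf n'$, then one of the steps crosses $x$. Hence
\begin{equation}\label{cross}
\frac14\le\E\big({\bf 1}_{\mathbf n\le x}\,H(x/\mathbf n)\big),\qquad H(z)=\sum_p\PP(p^{\mathbf k_p}>z).
\end{equation}
If $z\ge y$, then $p^k>z$ forces $k\ge2$, and so $H(z)\le Vz^{-\sigma}$. If $1\le z<y$, then $H(z)\le V$ and
$$
1+\sum_{p\le z}p^{-\sigma}\ge(1+\pi(z))z^{-\sigma}\gtrsim\frac{z^{1-\sigma}}{\log y}\gtrsim\frac{z^\sigma}{\log y}.
$$
In both cases,
$$
H(z)\lesssim K\log y\cdot z^{-\sigma}\Big(1+\sum_{p\le\min(z,y)}p^{-\sigma}\Big).
$$
We insert this in \eqref{cross} and use $b(n)p^{-\sigma}\le5b(np)$, which follows from \eqref{ratio}. The result is
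$$
x^\sigma M(\sigma)\lesssim K\log y\sum_{m\le x}b(m)(1+\omega(m))\lesssim K^2\log y\sum_{m\le x}b(m).
$$
Since $x^\sigma M(\sigma)\ge\MM(x,y)$, the lower bound follows from \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
By Theorem~\ref{T3}, $\LL(x,y)=\MM(x,y)e^{o(u)}$. Taking $2\sigma=\alpha(x^2,y)$ and using \eqref{mb}, \eqref{HT} and \eqref{pow}, we get
$$
\MM(x,y)\lesssim\big(\Psi(x^2,y)\log x\big)^{1/4}=\Psi(x,y)^{1/2}\,2^{-u/2+o(u)}.
$$
Now let $\sigma$ be the minimum point. By \eqref{mb}, $\pi(y)y^{-2\sigma}\lesssim\log M(\sigma)\lesssim\log x$, so $\sigma\ge c$. Fix $a>2$. For all but $O(1)$ primes, $\mm(p^{-2\sigma})\ge(1-p^{-2\sigma})^{-1/(2a)}$. By Rankin's bound and \eqref{pow},
$$
\MM(x,y)\gtrsim\big((x^a)^{2\sigma}\zeta(2\sigma,y)\big)^{1/(2a)}\ge\Psi(x^a,y)^{1/(2a)}=\Psi(x,y)^{1/2}a^{-u/2}e^{o(u)}.
$$
It remains to let $a$ decrease to $2$.
\end{proof}

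\begin{proof}[Proof of Corollary~\ref{C2}]
The upper bound is H\"older's inequality. For the lower bound, we use the notation of the proof of Theorem~\ref{T1} and put $\Lambda=M_1e^{6\delta V}$. If $Te^{-4\delta V}\le|t|\le T/2$, then Lemma~\ref{add} gives $Z\le\Lambda$ with high probability. Applying \eqref{bias} to $\Phi=\min(|I|,\Lambda)$ and keeping only these $t$, we obtain
$$
\E\min(|I|,\Lambda)\ge(4\sqrt2+o(1))\,\delta VM_1.
$$
Let $S^*=2\pi x^{-\sigma}|S(x,y)|$. By \eqref{rest}, $\E\min(S^*,\Lambda)\ge M_1$ for large $x$. Therefore
$$
\E(S^*)^r\ge\Lambda^{r-1}\,\E\min(S^*,\Lambda)\ge M_1^re^{-6\delta V}.
$$
Since $\delta$ is arbitrarily small and $\LL(x,y)=x^\sigma M_1e^{o(u)}$, the first assertion follows. The second follows from it, Corollary~\ref{C1}, and \eqref{pow} with $a=2/r$.
\end{proof}

\end{document}
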